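# The post-Newtonian Darwin problem for arbitrary masses, to tenth order in the stellar radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reduce the first post-Newtonian (1PN) energy and angular momentum of a corotating binary to explicit integrals over the Newtonian equilibrium. The reduction holds for any barotropic equation of state and involves no expansion in the separation. For homogeneous stars of arbitrary masses and radii we evaluate it through tenth order in the ratio of stellar radius to separation. The solution of Taniguchi and Shibata treats equal masses and reaches fourth order, and we correct its last term. At small mass ratio, the angular velocity at the innermost stable corotating circular orbit (ISCCO) decreases with compactness, opposite to the known equal-mass behavior.

## I. Introduction

A synchronized binary becomes secularly unstable where its energy and angular momentum reach their minima along a sequence of fixed rest masses. For stiff stars this point, the ISCCO, is set by the competition between orbital motion, spin and tidal deformation [1,2]. Analytic relativistic solutions show which effects move it, and they provide tests for numerical sequences [3].

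Taniguchi and Shibata [4] treated two identical homogeneous stars at 1PN order. With $\epsilon$ the ratio of radius to separation, they expanded the 1PN energy through $\epsilon^4$ and found that the angular velocity at the ISCCO rises with compactness. The compressible [5] and irrotational [6] extensions stop at the same order. The tidal energy, however, begins at $\epsilon^6$, so its relativistic correction lies beyond these expansions.

Other approaches supply parts of the answer. Lombardi, Rasio and Shapiro [7] used an energy variational method with ellipsoidal trial figures. Mora and Will [8] combined 3PN point masses with lowest-order spin, rotational and tidal terms. Linear tides of nonspinning stars are known at higher PN order [9], and the nonlinear response of a nonrotating relativistic star has been studied [10]. None of these gives the complete 1PN corotating sequence at tidal order, where spin and tide are equally important and couple to each other.

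Here we obtain that sequence, including the cubic couplings and the octupole and hexadecapole tides. The main results are Eqs. (7) and (18). Several of the lower coefficients can be assembled from known results, and we use them as checks. We know of no earlier derivation of Eq. (7), of the complete series, or of its cubic 1PN terms.

Section II derives the exact expression and the Newtonian input. Section III evaluates the PN terms. Section IV gives the energy and angular momentum, Sec. V locates the ISCCO, and Sec. VI is a summary. We set $G=1$, and also $c=1$ inside PN coefficients. The star under consideration is $A$, whose label is usually dropped, and its companion is $B$.

## II. Formulation

### A. The variational principle

Let $\rho$ be the conserved density of rest mass, $U$ its Newtonian potential, $e$ the specific internal energy, $P$ the pressure, and $K=v^2/2$. Put $s=|\mathbf x-\mathbf x'|$ and $\mathbf n=(\mathbf x-\mathbf x')/s$. The equations of 1PN hydrodynamics [11] follow from $L=L_0+L_1/c^2$, where

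$$
\begin{aligned}
L_0&=\int\rho\,(K+U/2-e),\\
L_1&=\int\Big[\rho\big(\tfrac12K^2+3KU-\tfrac12U^2\big)+\rho e(K+U)+P(K+3U)\Big]\\
&\quad-\frac14\iint\rho\rho'\,\frac{7\,\mathbf v\cdot\mathbf v'+(\mathbf v\cdot\mathbf n)(\mathbf v'\cdot\mathbf n)}{s}.
\end{aligned}\tag{1}
$$

This is the Einstein–Infeld–Hoffmann Lagrangian of elements of mass $(1+e/c^2)\,dm$, with $e$ evaluated at the proper density $\rho[1-(K+3U)/c^2]$. For an incompressible fluid $e=0$, and the pressure term comes from the multiplier that fixes the proper density.

A corotating equilibrium is a stationary point of $L$ with $\mathbf v=\boldsymbol\Omega\times\mathbf x$ and fixed rest masses. Call the stationary value $\mathcal L(\Omega)$. Since $J=\partial L/\partial\Omega$ and $E=\Omega J-L$, stationarity gives

$$
J=\frac{d\mathcal L}{d\Omega},\qquad E=\Omega\frac{d\mathcal L}{d\Omega}-\mathcal L .\tag{2}
$$

The first law $dE=\Omega\,dJ$ [12] is therefore built in.

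We consider a branch of detached Newtonian equilibria that is nondegenerate at fixed $\Omega$, apart from symmetries. An extremum of $J(\Omega)$ is not such a degeneracy. The PN deformation is $O(c^{-2})$, so it changes the stationary functional $L_0$ only at $O(c^{-4})$. Hence

$$
\mathcal L=\mathcal L_0+\mathcal L_1/c^2,\qquad \mathcal L_1=L_1[\text{Newtonian equilibrium at the same }\Omega].\tag{3}
$$

This standard property of reduced actions (see Sec. II E of [9]) accounts for every PN deformation without our having to solve for it.

### B. An exact expression for $\mathcal L_1$

In each star the Newtonian Bernoulli integral is

$$
H\equiv e+P/\rho=K+U-h_A,\qquad h_A=\partial\mathcal L_0/\partial m_A .\tag{4}
$$

Let $s_\perp$ be the distance projected on the orbital plane. We use

$$
\mathbf v\cdot\mathbf v'=K+K'-\tfrac12\Omega^2s_\perp^2,\qquad
\frac{(\mathbf v\cdot\mathbf n)(\mathbf v'\cdot\mathbf n)}{s}=\frac{\mathbf v\cdot\mathbf v'}{s}+v_iv'_j\,\partial_i\partial'_js .
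$$

Eliminating $U$ from Eq. (1) with Eq. (4) then gives

$$
\begin{aligned}
\mathcal L_1&=\sum_A\int_A\Big\{\rho\big[K^2+\tfrac12(H^2-h^2)\big]+2P(H+h-K)\Big\}+\iint\rho\rho'\,\mathcal K[\mathbf v],\\
\mathcal K[\mathbf v]&=\Omega^2s_\perp^2/s-\tfrac14v_iv'_j\,\partial_i\partial'_js .
\end{aligned}\tag{5}
$$

The orbital velocity can be removed from the self-gravity integrals. Center the coordinates on the center of mass of star $A$, with $x_1$ pointing to the companion and the rotation axis at $x_1=d$. Then

$$
\mathbf v=\mathbf u-\Omega d\,\mathbf e_2,\qquad \mathbf u=\Omega(-x_2,x_1,0),\qquad K=\tfrac12\Omega^2(d^2-2dx_1+\sigma^2),
$$

where $\sigma^2=x_1^2+x_2^2$. Define

$$
\boldsymbol\zeta=\tfrac12\Omega^2d^2\,(x_1,0,x_3)-\Omega^2d\,\boldsymbol\xi,\qquad
\boldsymbol\xi=\big(\tfrac12(x_1^2+x_2^2-x_3^2),\,0,\,x_1x_3\big).
$$

With $\bar{\mathbf x}=(\mathbf x+\mathbf x')/2$, direct substitution gives

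$$
\mathcal K[\mathbf v]-\mathcal K[\mathbf u]
=\frac{\Omega^2}{2s}\Big[\big(\tfrac12d^2-d\bar x_1\big)(n_1^2+n_3^2)-d\bar x_2n_1n_2\Big]
=\frac{\mathbf n\cdot(\boldsymbol\zeta-\boldsymbol\zeta')}{2s^2}.
$$

Let $V=K+U_B$, where $U_B$ is the potential of the companion. Multiplying the hydrostatic equation by $\boldsymbol\zeta$ and integrating gives the virial identity

$$
\int_A\!\int_A\rho\rho'\,\frac{\mathbf n\cdot(\boldsymbol\zeta-\boldsymbol\zeta')}{2s^2}=\int_AP\,\nabla\cdot\boldsymbol\zeta+\int_A\rho\,\boldsymbol\zeta\cdot\nabla V .\tag{6}
$$

Because $\nabla\cdot\boldsymbol\zeta=\Omega^2(d^2-2dx_1)$, the pressure term cancels the orbital part of $-2PK$. We arrive at

$$
\boxed{\begin{aligned}
\mathcal L_1=\sum_A\Big\{&\int_A\big[\tfrac12\rho H^2+2P(H+h)-\Omega^2\sigma^2P+\rho K^2+\rho\,\boldsymbol\zeta\cdot\nabla V\big]\\
&-\tfrac12mh^2+\int_A\!\int_A\rho\rho'\,\mathcal K[\mathbf u]\Big\}+2\int_1\!\int_2\rho\rho'\,\mathcal K[\mathbf v].
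\end{aligned}}\tag{7}
$$

No assumption on the shapes and no expansion in the separation has been made.

### C. Newtonian quantities

From now on each star is homogeneous, with mass $m=4\pi\rho a^3/3$. The centers are a distance $R$ apart. We define

$$
M=m_1+m_2,\quad p=\frac{m_B}{M},\quad q=1-p,\quad \nu=pq,\quad r=\Big(\frac{M}{\Omega^2}\Big)^{1/3},
$$

$$
\omega=\frac{\Omega^2a^3}{m},\qquad C=\frac{m}{ac^2},\qquad \gamma=\frac{M}{rc^2}.
$$

Then $d=pR$ and $d_B=qR$. We count $a/r$ as $O(\epsilon)$, so that $\omega=O(\epsilon^3)$ and $\gamma=O(C\epsilon)$. Orders in $\mathcal L$ are quoted relative to $m^2/a$.

The quadratic part of $V$ is $\frac12\sum t_ix_i^2$, with $t_i=(\Omega^2+2\tau,\ \Omega^2-\tau,\ -\tau)$ and $\tau=m_B/R^3$. It deforms the star into an ellipsoid with semi-axes $a\sqrt{b_i}$, where $b_1b_2b_3=1$. In units $m=a=1$, the self-binding energy is [1]

$$
W=\frac3{10}\int_0^\infty\frac{du}{\sqrt{\prod_i(b_i+u)}}=\frac35-\frac1{50}\sum(\ln b_i)^2-\frac1{1050}\sum(\ln b_i)^3+\cdots .
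$$

Let $\hat t_i$ be the trace-free part of $t_i$. The stationary value of $W+\sum t_ib_i/10$ is

$$
\frac35+\frac1{10}\sum t_i+\frac18\sum\hat t_i^2+\frac5{48}\sum t_i\sum\hat t_j^2+\frac{25}{84}\sum\hat t_i^3+\cdots ,\tag{8}
$$

and $b_i$ is ten times its derivative with respect to $t_i$.

At $R=r$ we have $\tau=p\Omega^2$. Restoring units, Eq. (8) becomes $3m^2/5a+\ell$, where $\ell=(m^2/a)\sum_{n=1}^3f_n\omega^n$ and

$$
f_1=\frac15,\qquad f_2=\frac1{12}+\frac p4+\frac{3p^2}4,\qquad f_3=\frac{55}{756}+\frac{5p}{42}+\frac{15p^2}{7}+\frac{25p^3}{14}.\tag{9}
$$

The axes are given by $b_i=\sum_nb_i^{(n)}\omega^n$, with $b_i^{(0)}=1$ and

$$
b_i^{(1)}\equiv\beta_i=\Big(\frac56+5p,\ \frac56-\frac{5p}2,\ -\frac53-\frac{5p}2\Big),\qquad
b_i^{(2)}=\frac53\beta_i+\frac{10}7\beta_i^2-\frac{13}{42}\sum_j\beta_j^2 .
$$

A tide of degree $l\ge3$ displaces the surface by $a\delta_lP_l(x_1/a)$ and adds $\lambda_l$ to $\mathcal L_0$. The classical linear response of a homogeneous sphere gives

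$$
\delta_l=\frac{2l+1}{2(l-1)}\frac{m_B}{m}\Big(\frac ar\Big)^{l+1},\qquad \lambda_l=\frac{3m_B^2a^{2l+1}}{4(l-1)r^{2l+2}} .
$$

Thus

$$
\mathcal L_0=\frac{3m_1m_2}{2r}+\sum_A\Big(\frac{3m^2}{5a}+\ell+\lambda_3+\lambda_4\Big)+O(\epsilon^{11}).\tag{10}
$$

The first omitted terms, all $O(\epsilon^{11})$, are the cubic couplings of degrees $(2,3,3)$ and $(2,2,4)$, the mutual quadrupole energy, and the second-order effect of $R\ne r$.

We need three consequences of Eq. (10). A prime on $\ell$ or $f_n$ means the derivative with respect to that star's own $p$. First, stationarity in $R$ gives

$$
R=r(1+\Delta),\qquad \Delta=\frac r{m_1m_2}\sum_A\Big(p\ell'+\frac83\lambda_3\Big)+O(\epsilon^9).\tag{11}
$$

Second, pressure is conjugate to volume, so $\Pi\equiv\int_AP=-(a/3)\,\partial\mathcal L_0/\partial a$. Hence

$$
\tilde\Pi\equiv\Pi-\frac{m^2}{5a}=-\frac{m^2}{3a}\sum_n(3n-1)f_n\omega^n-\frac73\lambda_3-3\lambda_4 .\tag{12}
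$$

Third, differentiating at fixed densities gives

$$
\eta\equiv h-\frac ma=\gamma p\Big(1+\frac p2\Big)+\frac{5\ell}{3m}+\frac pM(\ell_B'-\ell_A')+\frac{\partial(\lambda_{3A}+\lambda_{3B})}{\partial m}+O(\epsilon^{10}).\tag{13}
$$

Here $m\,\partial_m\lambda_3=(7-8q)\lambda_3/3$ and $m_B\,\partial_{m_B}\lambda_3=(6-8p)\lambda_3/3$.

## III. The post-Newtonian terms

We now let $m$ and $a$ denote the gravitational mass and areal radius of the isolated static star. The relation $m=4\pi\rho a^3/3$ still holds, and the rest mass is $m(1+3C/5)$. By Eq. (4), this change of variables adds $\sum(3m^2/5a)h$ to $\mathcal L_1$.

Up to a constant, Eq. (7) then becomes $\mathcal L_1=\sum_A(N+T+O)+X$, with

$$
\begin{aligned}
N&=\frac52\int\frac{P^2}{\rho}+\frac{2m}{a}\tilde\Pi-\Omega^2\!\int\sigma^2P+\frac{\Omega^4}4\int\rho\sigma^4+\iint\rho\rho'\,\mathcal K[\mathbf u],\\
T&=2\eta\tilde\Pi-\tfrac12m\eta^2,\\
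O&=\int\rho\big(K^2-\tfrac14\Omega^4\sigma^4+\boldsymbol\zeta\cdot\nabla V\big),\qquad X=2\int_1\!\int_2\rho\rho'\,\mathcal K[\mathbf v].
\end{aligned}
$$

The term $T$ is already determined by Eqs. (12) and (13).

### A. The internal term $N$

We use units $m=a=1$. Inside a homogeneous star $\nabla^2P$ is constant, so the shape fixes $P$ up to a factor. For an ellipsoid $P\propto1-\sum x_i^2/b_i$, and therefore

$$
\int\frac{P^2}\rho=\frac{10}7\Pi^2,\qquad \int x_i^2P=\frac{b_i\Pi}7,\qquad \int\rho\,x_i^2x_j^2=\frac{(1+2\delta_{ij})b_ib_j}{35}.
$$

For the double integral, write $(\mathbf x-\mathbf x')_i=\sqrt{b_i}\,w_i$. The vector $\mathbf w$ is the difference of two points of the unit ball. It is isotropic, with $\langle w\rangle=36/35$ and $\langle1/w\rangle=6/5$.

With $F=(\sum b_in_i^2)^{-1/2}$ we thus have $W=\frac35\langle F\rangle$. The divergence theorem gives $2\langle n_i^2F\rangle=(1+2b_i\partial_{b_i})\langle F\rangle$. Hence

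$$
\iint\rho\rho'\,\frac{(x_i-x_i')^2}{s}=\frac67b_i(W-W_i),\qquad W_i\equiv-2b_i\frac{\partial W}{\partial b_i}=\Pi+\frac{t_ib_i}5 ,
$$

where the last equality is the tensor virial theorem.

The remaining part of $\mathcal K[\mathbf u]$ contributes $-\frac14\iint\dot\rho\dot\rho's$. To lowest order, $\dot\rho$ is the surface density $\rho\Omega(b_1-b_2)n_1n_2$. The quadrupole part of $s$ on the unit sphere is $-\frac4{21}P_2$. The contribution is therefore $\omega(b_1-b_2)^2/175$, which is already $O(\epsilon^9)$.

With $b_\pm=b_1\pm b_2$, the ellipsoidal part of $N$ is, up to a constant,

$$
\frac{24}7\tilde\Pi+\frac{25}7\tilde\Pi^2+\omega b_+\Big(\frac67W-\Pi\Big)+\frac{\omega^2(2b_+^2+b_-^2)}{140}-\frac{6\omega}{35}(t_1b_1^2+t_2b_2^2)+\frac{\omega b_-^2}{175}.
$$

Inserting Sec. II C, we obtain

$$
N_{\rm ell}=\frac6{35}\omega+\Big(-\frac{40}7f_2+\frac{179}{315}+\frac{43p}{70}\Big)\omega^2+\Big(\frac5{147}-\frac{181p}{882}-\frac{173p^2}{12}-\frac{800p^3}{49}\Big)\omega^3 .\tag{14}
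$$

The deformations $\delta_3$ and $\delta_4$ enter only the first two terms of $N$. In the others, orthogonality of the harmonics and the factors of $\Omega^2$ postpone them to $O(\epsilon^{11})$.

For a volume-preserving deformation of degree $l$ we have $P/\rho=\psi/2$, where $\psi=1-|\mathbf x|^2+2\delta_l|\mathbf x|^lP_l-\delta_l^2$. We have dropped second-order harmonics that average to zero. Averaging over the deformed star gives

$$
\langle\psi\rangle=\frac25-\frac{2(l-1)}{2l+1}\delta_l^2,\qquad \langle\psi^2\rangle=\frac8{35}-\frac45\delta_l^2+\frac{12\,\delta_l^2}{(2l+1)(2l+3)} .
$$

Since $\lambda_l=3(l-1)\delta_l^2/(2l+1)^2$, the contribution to $N$ is

$$
N_l=-\frac{2(l+2)(2l+1)}{2l+3}\,C\lambda_l .\tag{15}
$$

### B. The orbital terms $O$ and $X$

These depend only on the moments of the density. For an ellipsoid, averaging a function over the star amounts to applying $1+\mathcal D/10+\mathcal D^2/280+\cdots$ at the center, where $\mathcal D=a^2\sum b_i\partial_i^2$.

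The octupole deformation adds $\langle x_1^3\rangle=2o/5$ and $\langle x_1x_2^2\rangle=\langle x_1x_3^2\rangle=-o/5$, where $o=2\lambda_3r^4/(mm_B)$.

This description is accurate enough for the following reasons.

- Its errors in the second, third and fourth moments are $O(\epsilon^8)$, $O(\epsilon^7)$ and $O(\epsilon^5)$. In $O$ and $X$ those moments are multiplied by $\epsilon^4$, $\epsilon^5$ and $\epsilon^6$.
- Terms of total degree five are $O(\epsilon^{11})$, because odd moments are $O(\epsilon^4)$.
- Terms of degree six and higher vanish for spheres, since $U_B$ is harmonic, $\nabla^4s=0$ and $\nabla^6(s_\perp^2/s)=0$. They too are $O(\epsilon^{11})$.

Put $y_i=b_i-1$ and

$$
\Lambda=R^5\sum_iy_i\,\partial_i^2\partial_2^2\,s^{-1}\Big|_{(R,0,0)}=-12y_1+9y_2+3y_3 .
$$

We expand $U_B$ in harmonics. Force balance, $\langle\nabla V\rangle=0$, allows $\boldsymbol\xi$ to be replaced by $\boldsymbol\xi-\langle\boldsymbol\xi\rangle$. The result is

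$$
\begin{aligned}
\frac Om={}&\Omega^4\Big[\frac{d^4}4+\frac{d^2a^2(3b_1+b_2)}{10}-\frac{d\,o}5\Big]\\
&+\frac{\Omega^2d^2}2\Big[\frac{a^2(t_1b_1+t_3b_3)}5+\frac{12m_Bo}{5R^4}-\frac{2m_Ba^2}{R^5}\Big(\frac{a^2\Lambda}{140}+\frac{a_B^2\Lambda_B}{100}\Big)\Big]\\
&-\Omega^2d\Big[\frac{(t_1-t_3)\,o}5+\frac{3m_Ba^4}{35R^4}\Big(\frac{7y_1}{10}-y_2\Big)\Big].
\end{aligned}\tag{16}
$$

The three lines come from $K^2$, from $(x_1\partial_1+x_3\partial_3)V$, and from $\boldsymbol\xi\cdot\nabla V$.

For $X$, put $k=s_\perp^2/s$. At the separation $(R,0,0)$,

$$
\partial_i^2k=\frac{(0,1,-1)}R,\qquad \partial_i^2\nabla^2k=\frac{8\delta_{i3}}{R^3},
$$

and the octupole average of $k$ vanishes.

In the velocity part of the kernel, averaging $\mathbf v\cdot\nabla$ over either ellipsoid gives the operator

$$
\Omega\,\partial_2\Big[d\Big(1+\frac{\mathcal D}{10}+\frac{\mathcal D^2}{280}\Big)+\frac{a^2b_-}5\,\partial_1\Big(1+\frac{\mathcal D}{14}\Big)\Big]
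$$

acting on the separation. The product of the two operators acts on $s$. For $g=\partial_2^2s$ we have

$$
g=\frac1R,\qquad \partial_1g=-\frac1{R^2},\qquad \partial_i^2g=\frac{(2,-3,-1)}{R^3},\qquad \nabla^2g=2\,\partial_2^2s^{-1}.
$$

For the octupole we write the velocity part as $\frac14\Omega^2\partial_\varphi^2s$, where $\varphi$ rotates the companion about the axis. The octupole part of $\langle s\rangle$ is $-oP_3(\cos\theta)/5s^2$, with $s^2\simeq R^2-dd_B\varphi^2$ and $\theta\simeq d_B\varphi/R$. Altogether,

$$
\begin{aligned}
\frac X{m_1m_2\Omega^2}={}&2R-\frac{d_1d_2}{2R}+\frac{4a_1^2a_2^2}{25R^3}
+\sum_A\Big\{\frac{a^2(b_2-b_3)}{5R}+\frac{2a^4(1+2y_3)}{35R^3}+\frac{4a^2a_B^2y_3}{25R^3}\\
&-dd_Ba^2\Big[\frac{2b_1-3b_2-b_3}{20R^3}+\frac\Lambda{R^5}\Big(\frac{a^2}{140}+\frac{a_B^2}{100}\Big)\Big]\\
&+d_Ba^2b_-\Big[\frac1{10R^2}-\frac3{5R^4}\Big(\frac{a^2}{14}+\frac{a_B^2}{10}\Big)\Big]-\frac{d_B(d-3d_B)\,o}{5R^4}\Big\}.
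\end{aligned}\tag{17}
$$

### C. Collecting the terms

We substitute $R=r(1+\Delta)$ and sort the terms by type.

**Point masses.** Equations (16) and (17) give $M\nu\gamma^2[(9-5\nu)/4+(3-7\nu/2)\Delta]$. The term $T$ gives $-M\nu\gamma^2(9-11\nu)/8$. The parts without $\Delta$ add to $M\nu\gamma^2(9+\nu)/8$.

**Terms $\gamma(m^2/a)\omega^n$.** At $R=r$, the second-moment terms of Eqs. (16) and (17) are $(\gamma m^2\omega/10a)\sum G_ib_i$, with

$$
G_i=\Big(p+2p^2+3p^3,\ \ p+\tfrac72p^2-\tfrac32p^3,\ \ -2p+\tfrac12p^2-\tfrac32p^3\Big).
$$

Adding $T$ and the point-mass term in $\Delta$ gives the coefficient

$$
\phi_n=-(2n+1)p\Big(1+\frac p2\Big)f_n+\Big[\frac32q(p-q)+3-\frac72pq\Big]pf_n'+\frac1{10}\sum_iG_ib_i^{(n-1)} .
$$

**Terms $C(m^2/a)\omega^2$.** Besides Eq. (14), there are $-13/90$ from $T$ and $2p/35$ from $X$.

**Remaining terms of order $\epsilon^9$ from the ellipsoid.** These have the form $(m^2/a)\omega^2\Omega^2$ times either $a^2=C\omega/\Omega^2$ or $a_B^2$. They are listed below, using $\Lambda=-(15/2+90p)\omega$. The second row arises because, for spheres, the second-moment terms equal $(\gamma m^2\omega/10a)(6p^2+9p^2\Delta)$.

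| Origin | Coefficient of $a^2$ | Coefficient of $a_B^2$ |
|---|---|---|
| $T$ | $-\frac{19}9f_2+\frac35pqf_2'$ | $-\frac35pqf_2'$ |
| $\Delta$ | $\frac9{10}p^2f_2'$ | $\frac9{10}pqf_2'$ |
| $\Lambda$ in $O$ and $X$ | $\frac{p^2}{140}(\frac{15}2+90p)$ | $\frac{pq}{100}(\frac{15}2+90p)$ |
| Last term of $O$ | $\frac3{35}p^2(\frac14-6p)$ | $0$ |
| $y_3$ in $X$ | $\frac4{35}p\beta_3$ | $\frac4{25}p\beta_3$ |
| $b_-/R^4$ in $X$ | $-\frac9{28}p^2q$ | $-\frac9{20}p^2q$ |

**Terms $\gamma\lambda_3$.** The contributions of $O$, $X$, $\Delta$ and $T$ are, respectively,

$$
-\tfrac45-\tfrac65p+\tfrac{12}5p^2,\qquad -\tfrac25q(p-3q),\qquad 8-\tfrac{28}3pq,\qquad -3+\tfrac{11}3p-\tfrac{67}6p^2 .
$$

## IV. The energy and the angular momentum

### A. The result

Up to a constant, and with errors $O(\epsilon^{11})$ and $O(c^{-4})$,

$$
\boxed{\begin{aligned}
\mathcal L={}&\frac{3m_1m_2}{2r}\Big[1+\frac{9+\nu}{12}\gamma\Big]+\frac{4m_1m_2a_1^2a_2^2\Omega^2}{25r^3c^2}\\
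&+\sum_A\frac{m^2}a\Big[\sum_{n=1}^3(f_n+Cg_n+\gamma\phi_n)\,\omega^n+\chi\,\omega^2\frac{a_B^2\Omega^2}{c^2}\Big]\\
&+\sum_A\Big\{\lambda_3\Big[1-\frac{70}9C+\gamma\Big(\frac{27}5-\frac{29p}3+\frac{13p^2}6\Big)\Big]+\lambda_4\Big[1-\frac{108}{11}C\Big]\Big\}.
\end{aligned}}\tag{18}
$$

The $f_n$ are given in Eq. (9), and

$$
\begin{aligned}
g_1&=\frac6{35},\qquad g_2=-\frac{11}{210}-\frac{53p}{70}-\frac{30p^2}7,\\
g_3&=-\frac{751}{5292}-\frac{379p}{490}-\frac{1089p^2}{70}-\frac{7559p^3}{490},\\
\phi_1&=-\frac{3p}5+\frac{3p^2}{10},\qquad \phi_2=\frac{11p}{24}+\frac{13p^2}6-\frac{19p^3}8+\frac{9p^4}8,\\
\phi_3&=-\frac{5p}{54}+\frac{8345p^2}{1512}-\frac{45p^3}{28}-\frac{65p^4}{28}+\frac{125p^5}{28},\\
\chi&=-\frac{7p}{60}+\frac{7p^2}{20}-\frac{9p^3}{10}.
\end{aligned}
$$

The term $\mathcal L^{(k)}$ of order $\epsilon^k$ is proportional to $\Omega^{2k/3}$. Equation (2) therefore gives

$$
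E=\sum_k\Big(\frac{2k}3-1\Big)\mathcal L^{(k)},\qquad J=\frac1\Omega\sum_k\frac{2k}3\,\mathcal L^{(k)} .\tag{19}
$$

For identical stars, with $\epsilon=a/r$,

$$
\begin{aligned}
\frac{\mathcal L}{m^2/a}={}&\frac32\epsilon+\frac45\epsilon^3+\frac{19}6\epsilon^6+\frac34\epsilon^8+\frac{385}{27}\epsilon^9+\frac12\epsilon^{10}\\
&+C\Big[\frac{37}{16}\epsilon^2+\frac{24}{35}\epsilon^3-\frac95\epsilon^4-\frac{6142}{525}\epsilon^6+\frac{209}{24}\epsilon^7-\frac{35}6\epsilon^8\\
&\qquad\quad-\frac{10712153}{105840}\epsilon^9+\frac{37013}{1188}\epsilon^{10}\Big].
\end{aligned}\tag{20}
$$

Known point-mass terms of order $c^{-4}$ and higher can be added to Eq. (18) without altering it.

### B. Checks

None of the following results was used in the derivation.

(i) The point-mass terms give the standard energy $E=-\frac12M\nu\gamma c^2[1-(9+\nu)\gamma/12]$.

(ii) The coefficient $g_1$ gives the moment of inertia $I=\frac25ma^2(1+6C/7)$. The $p^2$ part of $g_2$ gives the Love number $k_2=\frac34(1-40C/7)$. Both agree with the expansions of the fully relativistic quantities in Ref. [13].

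(iii) The $\phi_1$ term is $\frac52I\Omega^2\gamma\phi_1$ for each body. With the black-hole value $I=4m^3$, it gives the known corotation energy $M(-10\nu+25\nu^2)\gamma^4$ [14]. The second term of Eq. (18) is the spin-spin coupling $I_1I_2\Omega^2/r^3c^2$.

(iv) The $\phi_n$ can also be obtained in the rest frame of the star. Multiply $\ell$ by the redshift $1-\gamma p(1+p/2)$, and use the local spin rate $\Omega(1-\nu\gamma)$ [14]. Then include the 1PN tidal field [15], which adds

$$
\gamma p\Omega^2\Big[\big(\tfrac32-\tfrac32p+p^2\big)(2,-1,-1)+(1,1,-2)\Big]
$$

to $t_i$. Equation (8) then reproduces every coefficient of $\phi_1$, $\phi_2$ and $\phi_3$.

### C. Comparison with Taniguchi and Shibata

In terms of their rest mass $M_*$ and radius $a_*$, we have $m^2/a=(1-C)M_*^2/a_*$. The coefficients of $C$ that follow from Eq. (20) begin

$$
\begin{aligned}
\frac{E}{M_*^2/a_*}:&\quad\frac\epsilon2+\frac{37}{48}\epsilon^2-\frac4{35}\epsilon^3-3\epsilon^4,\\
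\frac{J}{(2M_*^3a_*/\epsilon)^{1/2}}:&\quad-\frac12+\frac{37}{24}\epsilon-\frac4{35}\epsilon^2-\frac{12}5\epsilon^3 .
\end{aligned}
$$

Their Sec. V formula for $\Omega$ gives $\epsilon=\tilde R^{-1}[1+C(1-3/4\tilde R-1/6\tilde R^3)]$ to this order. Eliminating $\tilde R$ from their $E$ and $J$ reproduces the first three terms in each line. The last coefficients come out as $-46/15$ and $-73/30$. These violate the first law, which requires the ratio $5/4$.

The difference is the Lorentz contraction of the stars. It is a PN ellipsoidal deformation of order $C\epsilon$, and Ref. [4] omits it. With orbital speed $v$, where $v^2/c^2=C\epsilon/2$, its volume-preserving part is $\delta b_i=(1,-2,1)\,C\epsilon/6$.

At fixed $\Omega$, the extra quadrupole attraction gives $\delta R/R=C\epsilon^3/10$. Hence

$$
\delta J=\Omega\big[mR\,\delta R+\tfrac25ma^2\,\delta b_+\big]=\frac{m\Omega a^2C\epsilon}{30},\qquad \delta E=\Omega\,\delta J=\frac{m^2}{a}\,\frac{C\epsilon^4}{15}.
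$$

These are exactly the missing $1/30$ and $1/15$.

## V. The equilibrium sequence and the ISCCO

By Eq. (2), the extrema of $E$ and $J$ coincide, and they lie at $d^2\mathcal L/d\Omega^2=0$. A simple Newtonian turning point $\Omega_{\rm N}$ therefore moves by

$$
\delta\Omega=-\frac1{c^2}\,\frac{d^2\mathcal L_1/d\Omega^2}{d^3\mathcal L_0/d\Omega^3}\bigg|_{\Omega_{\rm N}} .\tag{21}
$$

Together with Eq. (7), this determines the 1PN shift from the Newtonian sequence alone, for any barotropic stars.

Now take two stars of the same density, with $Q=m_2/m_1\le1$, $\epsilon=a_1/r$ and $C=C_1$. Write

$$
\Omega_{\rm ISCCO}=\Omega_{\rm N}(1+\kappa C)
$$

at fixed density and fixed $Q$. The turning point is a root of $\sum_kk(2k-3)\mathcal L^{(k)}=0$.

For small $Q$ the ISCCO lies at a large separation, so the expansion is controlled. In its own units, each star depends only on $\omega$, $p$ and $a/r$, and regularly so up to $p=0$ and $p=1$. The remainders are therefore uniform in $Q$. In units $m_1=a_1=1$, Eq. (18) gives

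$$
\begin{aligned}
\mathcal L_0&=\tfrac32Q\epsilon+\tfrac15(1+Q)\epsilon^3+O(Q^{5/3}\epsilon^3,\ \epsilon^6),\\
\mathcal L_1&=\tfrac98Q\epsilon^2+\tfrac6{35}(1+Q)\epsilon^3+O(Q^2\epsilon^2,\ Q\epsilon^4,\ \epsilon^6).
\end{aligned}
$$

The Newtonian root is Darwin's, $\epsilon^2=(5Q/6)[1+O(Q)]$. Equation (21) then yields

$$
\kappa=-\frac9{14}-\frac98\Big(\frac{5Q}6\Big)^{1/2}+O(Q^{3/2}).\tag{22}
$$

The first term comes from the relativistic increase of the moment of inertia, and the second from the 1PN orbital motion. Both lower the angular velocity at the ISCCO.

The sign does not depend on which mass ratio is held fixed. Since $\Omega_{\rm N}\propto Q^{3/4}$, fixing the ratio of rest masses adds $9/20$ to the leading term, which becomes $-27/140$.

Table I lists roots of the truncated polynomials for two finite mass ratios.

**Table I.** The ISCCO from Eq. (18), truncated after $\epsilon^7$ and after $\epsilon^{10}$.

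| $Q$ | Order | $\epsilon$ | $\Omega_{\rm N}/\sqrt{\pi\rho}$ | $\kappa$ |
|---|---|---|---|---|
| 0.1 | 7 | 0.262 | 0.163 | −0.66 |
| 0.1 | 10 | 0.262 | 0.162 | −0.64 |
| 1 | 7 | 0.333 | 0.314 | +0.23 |
| 1 | 10 | 0.317 | 0.292 | +0.46 |

At $Q=0.1$ the two truncations agree closely. At $Q=1$ both give the positive sign found in Refs. [3,4], but the value has not converged. The closeness of 0.46 to the slope of about 0.5 in Ref. [4] should not be read as a confirmation of either number. An accurate equal-mass value requires evaluating Eqs. (7) and (21) on an accurate Newtonian sequence, which we have not done.

## VI. Summary

We have studied corotating binaries in the 1PN approximation, with the following results.

(1) For any barotropic equation of state, the 1PN energy, angular momentum and ISCCO shift follow from the Newtonian equilibrium through Eqs. (2), (7) and (21). No expansion in the separation is needed.

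(2) For homogeneous stars of arbitrary masses and radii, Eqs. (18) and (19) give the sequence through $\epsilon^{10}$. They include the 1PN corrections to the linear and cubic rotational and tidal energies, and they satisfy the first law at every order.

(3) The previous equal-mass solution is confirmed through $\epsilon^3$. Its $\epsilon^4$ term must be corrected for Lorentz contraction.

(4) The rise of the ISCCO angular velocity with compactness does not hold for all mass ratios. At small mass ratio the trend is reversed, as given by Eq. (22).
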